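\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gp}{\varphi}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}

\title[LLT for random walks conditioned to stay positive]
{A short proof of the local limit theorem\\
for random walks conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of Caravenna's local limit theorem for random
walks conditioned to stay positive, the main theorem of Chapter~6 of the
thesis~\cite{thesis}. The hypotheses are the original ones, so the variance
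may be infinite. The argument splits the walk at a fixed time, twice. Letting
the walk run beyond time $n$ produces a Laplace transform, which identifies
the limit law. Lifting the constraint shortly before time $n$ produces a
two-sided inequality, which makes the convergence local. No limit theorem for
the conditioned walk is assumed, and the nonlattice, lattice and density
cases are obtained together.

\section{Introduction and results}

\subsection{The nonlattice case}
Let $X_1,X_2,\ldots$ be IID real random variables, and put $S_0:=0$ and
$S_n:=X_1+\ldots+X_n$. Our standing assumption is that, for some constants
$a_n>0$,
\begin{equation}\label{eq:clt}
 S_n/a_n\Rightarrow\gp(x)\,\dd x\,,\qquad
 \gp(x):=\frac{1}{\sqrt{2\pi}}\,e^{-x^2/2}\,.
\end{equation}
Call $X_1$ \textsl{nonlattice} if no set $b+c\Z$ carries its law. For such
a walk, Stone's Local Limit Theorem (LLT), see \cite{Sto} or
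\cite[\S8.4]{BGT}, states that for each $h>0$
\begin{equation}\label{eq:stone}
 \sup_{x\in\R}\big|\,a_n\,\bP\big(S_n\in[x,x+h)\big)-h\,\gp(x/a_n)\big|
 \to0\qquad(n\to\infty)\,.
\end{equation}
To describe the conditioned walk we set
\[
 \cC_n:=(S_1>0,\ldots,S_n>0)\,,\qquad p_n:=\bP(\cC_n)\,,\qquad
 \gp^+(x):=x\,e^{-x^2/2}\,\ind_{(x\ge0)}\,.
\]
Note that $p_n\ge\bP(X_1>0)^n>0$. The result to be proved is the following
one, see \cite[Th.~6.1]{thesis} and~\cite{Car}.

\begin{theorem}[Caravenna]\label{th:main}
Suppose that \eqref{eq:clt} holds and that $X_1$ is nonlattice. Then for
every $K>0$
\[
 \sup_{x\in\R,\ 0\le h\le K}
 \big|\,a_n\,\bP\big(S_n\in[x,x+h)\,\big|\,\cC_n\big)-h\,\gp^+(x/a_n)\big|
 \to0\qquad(n\to\infty)\,.
\]
\end{theorem}

\subsection{The lattice and density cases}
Two companion statements, Theorems~6.2 and~6.4 of~\cite{thesis}, will come
out of the same argument.

\begin{theorem}\label{th:lat}
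Suppose that \eqref{eq:clt} holds and that $X_1$ takes its values in
$b+c\Z$, with $c$ maximal. Then
\[
 \sup_{x\in bn+c\Z}\Big|\,\frac{a_n}{c}\,\bP\big(S_n=x\,\big|\,\cC_n\big)
 -\gp^+(x/a_n)\Big|\to0\qquad(n\to\infty)\,.
\]
\end{theorem}

\begin{theorem}\label{th:den}
Suppose that \eqref{eq:clt} holds, that $X_1$ has a density, and that the
density $f_n$ of $S_n$ is essentially bounded for some $n$. Then, for large
$n$, the law of $S_n$ given $\cC_n$ has a bounded density $f_n^+$ which is
continuous away from $0$, and
$\sup_{y\in\R}|a_nf_n^+(a_ny)-\gp^+(y)|\to0$.
\end{theorem}

\subsection{A common formulation}
What we actually show is that an LLT for the free walk always passes to the
conditioned walk.

\begin{theorem}\label{th:transfer}
Suppose that \eqref{eq:clt} holds, and let $H\subseteq(0,\infty)$ be a
nonempty set such that, as $n\to\infty$,
\begin{equation}\label{eq:llt}
 \sup_{x\in\R,\ h\in H}\Big|\,\frac{a_n}{h}\,\bP\big(S_n\in[x,x+h)\big)
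 -\gp(x/a_n)\Big|\to0\,.
\end{equation}
Then, as $n\to\infty$,
\begin{equation}\label{eq:posllt}
 \sup_{x\in\R,\ h\in H}\Big|\,\frac{a_n}{h}\,
 \bP\big(S_n\in[x,x+h)\,\big|\,\cC_n\big)-\gp^+(x/a_n)\Big|\to0\,.
\end{equation}
\end{theorem}

The three theorems above correspond to $H=\{h\}$, $H=\{c\}$ and $H=(0,1]$.

\subsection{Earlier proofs}
The proof in \cite{Car,thesis} combines an identity of Alili and
Doney~\cite{AD} with the bivariate limit theorem for ladder epochs and
heights and with local estimates on their renewal measures. The lattice case
was also treated by Bryn-Jones and Doney~\cite{BJD}. Vatutin and
Wachtel~\cite{VW} reached all stable limits, starting from a Wiener--Hopf
recursion and from the \textsl{integral} theorem, that is, the weak
convergence of $S_n/a_n$ given $\cC_n$ \cite{Igl,Bol,Dur,Don}.

Closest to this note is the method of Denisov and Wachtel~\cite{DW15}, who
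upgrade an integral theorem to a local one by applying the free LLT to the
last $\gep n$ steps. The simplest version we know is in their lecture notes
\cite[\S7]{DW26}. It concerns lattice walks with finite variance, and it
rests on the integral theorem together with a series of preliminary upper
bounds on local probabilities. Related arguments are given by Grama,
Lauvergnat and Le~Page~\cite{GLL}, Grama and Xiao~\cite{GX}, Pham, Peign\'e
and Son~\cite{PPS}, and Green and Sawhney~\cite{GS}. Those papers have other
goals (error terms, Markov increments, cones) and need more than two moments.
We take three ideas from this line of work: splitting at time $n-\gep n$,
dropping the constraint afterwards for an upper bound, and reversing time for
a lower bound. The convolution $\psi_\gep$ of \S\ref{sec:smooth} also
appears in~\cite{GX}.

The simplification offered here has two sources.
\begin{itemize}
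\item The integral theorem is no longer an input. The Markov property turns
the ratio $p_{n+m}/p_n$ into a Laplace transform, and the limit law is read
off from it (Proposition~\ref{prop:weak}). Regular variation of $p_n$ and the
Markov property were already exploited by Durrett~\cite{Dur} for the
functional theorem, but we have not seen this shortcut elsewhere.
\item The preliminary local bounds are replaced by one inequality
(Lemma~\ref{lem:basic}). Its first half gives the sharp upper bound on all of
$\R$, boundary included, and this is the only estimate its second half
requires. Time is reversed in the maximum of the free walk alone, so
intervals are handled exactly like points.
\end{itemize}

\subsection{Outline of the exposition}
Section~\ref{sec:facts} lists the classical results we rely on.
Section~\ref{sec:first} contains the two splitting arguments, and
Section~\ref{sec:second} combines them to prove the theorems. The appendix
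recalls why $p_n$ is regularly varying.

\section{Some classical facts}\label{sec:facts}

From now on \eqref{eq:clt} is in force, $Z$ is a standard normal variable,
and $R$ is a variable with density $\gp^+$, so that $\bP(R>y)=e^{-y^2/2}$ for
$y\ge0$. They are independent of each other and of everything else.

\subsection{Regular variation}
The sequences $a_n$ and $p_n$ are regularly varying, with indices $1/2$ and
$-1/2$. Hence, for integers $k_n$ with $k_n/n\to t\in(0,\infty)$,
\begin{equation}\label{eq:rv}
 a_{k_n}/a_n\to\sqrt t\,,\qquad p_{k_n}/p_n\to1/\sqrt t\,.
\end{equation}
For $a_n$ see \cite[\S XVII.5]{Fel}. For $p_n$ this is a standard consequence
of $\bP(S_n>0)\to1/2$, see~\cite{Rog} or the appendix.

\subsection{The maximum of the free walk}
Let $M_n:=\max_{0\le j\le n}S_j$ and $M_n^-:=\max_{0\le j\le n}(-S_j)$. If
$m_n/n\to t\in(0,\infty)$, then
\begin{equation}\label{eq:max}
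 M_{m_n}/a_n\Rightarrow\sqrt t\,|Z|\,,\qquad
 M^-_{m_n}/a_n\Rightarrow\sqrt t\,|Z|\,.
\end{equation}
For finite variance this is the theorem of Erd\H{o}s and Kac~\cite{EK}. In
general, \eqref{eq:clt} implies that $S_{\lfloor n\,\cdot\,\rfloor}/a_n$
converges in law to Brownian motion~\cite{Sko}, whose maximum on $[0,t]$ is
distributed as $\sqrt t\,|Z|$.

\subsection{Uniform convergence}\label{sec:unif}
We use two elementary remarks. First, distribution functions that converge
weakly to a continuous one converge uniformly, and so do their left limits
(P\'olya's theorem). Second, if $f$ is continuous and vanishes at
$\pm\infty$, and $\lambda_n\to\lambda>0$, then
$f(\lambda_n\,\cdot\,)\to f(\lambda\,\cdot\,)$ uniformly on $\R$.

\section{First part of the proof}\label{sec:first}

\subsection{A weak convergence result}
Let $Y_n$ be distributed as $S_n/a_n$ under $\bP(\,\cdot\,|\,\cC_n)$.

\begin{proposition}\label{prop:weak}
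We have $Y_n\Rightarrow R$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $t>0$ and let $m:=\lfloor tn\rfloor$. The event $\cC_{n+m}$ occurs exactly
when $\cC_n$ occurs and $S_n>\max_{0\le j\le m}(S_n-S_{n+j})$. This maximum is
independent of $X_1,\ldots,X_n$ and has the law of $M_m^-$. Therefore
\[
 p_{n+m}/p_n=\bE\big[F_n(Y_n)\big]\,,\qquad F_n(y):=\bP(M_m^-/a_n<y)\,.
\]
By \eqref{eq:max} and P\'olya's theorem, $F_n(y)\to\bP(\sqrt t\,|Z|<y)$
uniformly in $y$. Writing $G_n(y):=\bP(Y_n>y)$ and using \eqref{eq:rv}, we get
\begin{equation}\label{eq:laplace}
 \bE\big[G_n(\sqrt t\,|Z|)\big]=\frac{p_{n+m}}{p_n}+o(1)
 \ \longrightarrow\ \frac1{\sqrt{1+t}}=\bE\big[e^{-tZ^2/2}\big]\,.
\end{equation}

By Helly's theorem, each subsequence of $\{G_n\}$ has a further subsequence
converging pointwise to a nonincreasing function $G:[0,\infty)\to[0,1]$. By
dominated convergence, \eqref{eq:laplace} gives
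$\bE[G(\sqrt t\,|Z|)]=\bE[e^{-tZ^2/2}]$ for all $t>0$. Integrating against the
law of $u=tZ^2$, this reads
\[
 \int_0^\infty\frac{G(\sqrt u)-e^{-u/2}}{\sqrt u}\;e^{-u/(2t)}\,\dd u=0
 \qquad\forall t>0\,.
\]
Uniqueness of Laplace transforms forces $G(y)=e^{-y^2/2}$ for almost every
$y>0$, and then for every $y>0$ by monotonicity. Since the limit does not
depend on the subsequence, $G_n(y)\to\bP(R>y)$ for all $y>0$.
\end{proof}

\subsection{A basic inequality}
Next we bound the effect of lifting the constraint during the last $m$ steps.

\begin{lemma}\label{lem:basic}
Let $n=k+m$ with $k,m\ge1$, and let $I=[x,x+h)$ with $x\in\R$ and $h>0$. Then
\begin{align*}
 0\;&\le\;\bP(\cC_k,\,S_n\in I)-\bP(\cC_n,\,S_n\in I)\\
 &\le\;\bP(M_m\ge x)\;\sup_{z\in\R}\bP\big(\cC_k,\,S_k\in[z,z+h)\big)\,.
\end{align*}
\end{lemma}

\begin{proof}
As $\cC_n\subseteq\cC_k$, the difference equals
$\bP(\cC_k\setminus\cC_n,\,S_n\in I)\ge0$. On this event $S_n\ge x$, while
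$S_j\le0$ for some $k<j\le n$. Hence
\[
 M^*:=\max_{k\le j\le n}(S_n-S_j)\ge x\,.
\]
The variable $M^*$ is a function of $X_{k+1},\ldots,X_n$, and reading these
steps backwards shows that it has the law of $M_m$. Conditionally on these
steps, the event $(\cC_k,\,S_n\in I)$ has probability
$\bP(\cC_k,\,S_k\in[z,z+h))$ with $z=x-(S_n-S_k)$. Integrating over the event
$(M^*\ge x)$ gives the upper bound.
\end{proof}

\section{Second part of the proof}\label{sec:second}

\subsection{General strategy}
We now prove Theorem~\ref{th:transfer}, so we assume \eqref{eq:llt}. Fix
$\gep\in(0,1/2)$ and put $m:=\lfloor\gep n\rfloor$ and $k:=n-m$. For
$y\in\R$ and $h\in H$ define
\begin{align*}
 g_n(y)&:=\frac{a_n}{h\,p_n}\,\bP\big(\cC_n,\,S_n\in[a_ny,a_ny+h)\big)\,,\\
 \tilde g_n(y)&:=\frac{a_n}{h\,p_n}\,
 \bP\big(\cC_k,\,S_n\in[a_ny,a_ny+h)\big)\,.
\end{align*}
We leave $h$ out of the notation. Until the end of \S\ref{sec:lower}, suprema,
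sup norms $\|\cdot\|$ and terms $o(1)$ are all understood over
$(y,h)\in\R\times H$. With this convention \eqref{eq:posllt} says that
$\|g_n-\gp^+\|\to0$, and Lemma~\ref{lem:basic} says that
\begin{equation}\label{eq:sandwich}
 0\;\le\;\tilde g_n(y)-g_n(y)\;\le\;
 \frac{a_n\,p_k}{a_k\,p_n}\;\|g_k\|\;\bP(M_m\ge a_ny)\,.
\end{equation}
We compute the limit of $\tilde g_n$ and then use the two halves of
\eqref{eq:sandwich} in turn.

\subsection{First step: the free block}\label{sec:smooth}
We claim that
\begin{equation}\label{eq:eta}
 \eta(\gep):=\limsup_{n\to\infty}\|\tilde g_n-\gp^+\|\;\to\;0
 \qquad(\gep\to0)\,.
\end{equation}
Let $\gp_\gep$ be the density of $\sqrt\gep\,Z$ and let $s:=\sqrt{1-\gep}$. By
\eqref{eq:llt}, \eqref{eq:rv} and \S\ref{sec:unif},
\[
 \frac{a_n}{h}\,\bP\big(S_m\in[a_ny,a_ny+h)\big)
 =\frac{a_n}{a_m}\,\gp\Big(\frac{a_n}{a_m}\,y\Big)+o(1)=\gp_\gep(y)+o(1)\,.
\]
Conditioning on the first $k$ steps and using $p_k/p_n\to1/s$, we obtain
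\[
 \tilde g_n(y)=s^{-1}\,\bE\big[\gp_\gep(y-V_n)\big]+o(1)\,,\qquad
 V_n:=\frac{a_k}{a_n}\,Y_k\,.
\]
Proposition~\ref{prop:weak} gives $V_n\Rightarrow sR$. Moreover
$\bE[\gp_\gep(y-V_n)]=\int\gp_\gep'(y-v)\,\bP(V_n\le v)\,\dd v$, with
$\gp_\gep'$ integrable. So P\'olya's theorem shows that $\tilde g_n$ converges
uniformly to
\[
 \psi_\gep(y):=s^{-1}\,\bE\big[\gp_\gep(y-sR)\big]
 =s^{-2}\,\bE\Big[\gp^+\Big(\frac{y-\sqrt\gep\,Z}{s}\Big)\Big]\,,
\]
both expressions being $s^{-1}$ times the density of $sR+\sqrt\gep\,Z$. Since
$\gp^+$ is $1$-Lipschitz on $\R$, we have
$|\psi_\gep(y)-s^{-2}\gp^+(y/s)|\le s^{-3}\sqrt\gep$. Finally
$s^{-2}\gp^+(\cdot/s)\to\gp^+$ uniformly as $\gep\to0$, by \S\ref{sec:unif}.
This proves \eqref{eq:eta}.

\subsection{Second step: the upper bound}
Since $g_n\le\tilde g_n$, we have
$\limsup_n\,\sup\,(g_n-\gp^+)\le\eta(\gep)$. The left side does not involve
$\gep$, so
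\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\ \sup\,(g_n-\gp^+)\le0\,.
\end{equation}
As $\|\gp^+\|=e^{-1/2}<1$, it follows in particular that $\|g_n\|\le1$ for
all large $n$.

\subsection{Third step: the lower bound}\label{sec:lower}
Fix $\delta>0$. For $y<\delta$ we have
$\gp^+(y)-g_n(y)\le\gp^+(y)\le\delta$. For $y\ge\delta$ we use the second half
of \eqref{eq:sandwich}. We have just seen that $\|g_k\|\le1$ for large $n$,
and $a_np_k/(a_kp_n)\to1/(1-\gep)<2$ by \eqref{eq:rv}. Hence, for large $n$
and all $y\ge\delta$,
\[
 \gp^+(y)-g_n(y)\le\|\tilde g_n-\gp^+\|+2\,\bP(M_m\ge\delta a_n)\,.
\]
By \eqref{eq:max}, the two cases together give
\[
 \limsup_{n\to\infty}\ \sup\,(\gp^+-g_n)\;\le\;
 \delta+\eta(\gep)+2\,\bP\big(\sqrt\gep\,|Z|\ge\delta\big)\,.
\]
Let $\gep\to0$ and then $\delta\to0$. Together with \eqref{eq:upper} this
yields $\|g_n-\gp^+\|\to0$, and Theorem~\ref{th:transfer} is proved.\qed

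\subsection{Proof of Theorem~\ref{th:main}}
By \eqref{eq:stone}, Theorem~\ref{th:transfer} applies to $H=\{h\}$ for each
$h>0$. Thus
\[
 \Delta_n(h):=\sup_{x\in\R}\big|\,a_n\,
 \bP\big(S_n\in[x,x+h)\,\big|\,\cC_n\big)-h\,\gp^+(x/a_n)\big|\to0\,,
\]
and trivially $\Delta_n(0)=0$. The probability is nondecreasing in $h$ and
$0\le\gp^+\le1$, so for every integer $N\ge1$
\[
 \sup_{0\le h\le K}\Delta_n(h)\;\le\;\max_{0\le j\le N}\Delta_n(jK/N)+K/N\,.
\]
It remains to let $n\to\infty$ and then $N\to\infty$.\qed

\subsection{Proof of Theorems~\ref{th:lat} and~\ref{th:den}}
In the lattice case, Gnedenko's LLT \cite[\S8.4]{BGT} states that
$(a_n/c)\,\bP(S_n=x)=\gp(x/a_n)+o(1)$, uniformly over $x\in bn+c\Z$. Every
interval $[x,x+c)$ contains exactly one point of $bn+c\Z$. Since $\gp$ is
Lipschitz and $a_n\to\infty$, we get \eqref{eq:llt} with $H=\{c\}$. Then
\eqref{eq:posllt}, restricted to $x\in bn+c\Z$, is Theorem~\ref{th:lat}.

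In the density case, the LLT for densities \cite[\S46]{GK} states that
$a_nf_n(x)=\gp(x/a_n)+o(1)$, uniformly over $x\in\R$. Averaging over
$[x,x+h)$ gives \eqref{eq:llt} with $H=(0,1]$. Now the measure
$\bP(\cC_n,\,S_n\in\cdot\,)$ has a density $u_n\le f_n$, and we may take
$u_n=\ind_{(0,\infty)}\cdot(u_{n-1}*f_1)$. For large $n$ the function
$u_{n-1}$ is essentially bounded, so $u_{n-1}*f_1$ is bounded and continuous.
Hence $f_n^+:=u_n/p_n$ is bounded, continuous away from $0$, and zero at $0$.
Letting $h\to0$ in \eqref{eq:posllt} for $x\ne0$ gives
Theorem~\ref{th:den}.\qed

\section{Appendix}

\subsection{The regular variation of $p_n$}
For completeness we recall the classical argument. With $p_0:=1$, Sparre
Andersen's identity \cite[\S XII.7]{Fel} reads
\[
 \Pi(\lambda):=\sum_{n\ge0}p_n\,e^{-\lambda n}
 =\exp\bigg(\sum_{n\ge1}\frac{e^{-\lambda n}}{n}\,\bP(S_n>0)\bigg)
 \qquad(\lambda>0)\,.
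\]
So for $r>1$
\[
 \log\frac{\Pi(\lambda)}{\Pi(r\lambda)}
 =\sum_{n\ge1}w_n(\lambda)\,\bP(S_n>0)\,,\qquad
 w_n(\lambda):=\frac{e^{-\lambda n}-e^{-r\lambda n}}{n}\ge0\,.
\]
As $\lambda\to0$, each weight $w_n(\lambda)$ vanishes, while their sum
$\log[(1-e^{-r\lambda})/(1-e^{-\lambda})]$ tends to $\log r$. Since
$\bP(S_n>0)\to1/2$ by \eqref{eq:clt}, we get
$\Pi(\lambda)/\Pi(r\lambda)\to\sqrt r$. This means that
$\Pi(\lambda)=\lambda^{-1/2}L(1/\lambda)$ with $L$ slowly varying. As $p_n$ is
nonincreasing, Karamata's Tauberian theorem \cite[\S XIII.5]{Fel} gives
$p_n\sim L(n)/\sqrt{\pi n}$.

\end{document}
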